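\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mh}{m_{1/2}}
\newcommand{\tq}{\theta\theta}
\newcommand{\tb}{\bar\theta\bar\theta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pt}{\widetilde{\cal P}}

\begin{document}

\begin{center}
{\large\bf Higgs at 125 GeV from non-Gaussian stochastic superspace,\\ with no additional source of supersymmetry breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In stochastic superspace, soft supersymmetry breaking arises from averaging over the Grassmannian coordinates. The framework has been thought unable to generate scalar masses, and it was reconciled with a 125 GeV Higgs boson by adding a universal mass $m_0$ of separate origin. We show that this addition is unnecessary. Scalar masses vanished because the distribution was taken to be Gaussian. The general Lorentz invariant distribution has one more real parameter, its fourth cumulant, which generates an automatically universal $m_0^2$. It also makes the Higgs bilinear in the K\"ahler potential an independent coupling. We classify the resulting soft terms of the minimal supersymmetric Standard Model. They are universal and obey $A_0=-4\mh$, with no freedom of sign, while the earlier relations $m_0=0$ and $|B_0|=2\mh$ need not hold. Using closed-form one-loop evolution from the unification scale, we find solutions with $m_h\simeq125$ GeV and thermal higgsino dark matter. Unlike the earlier benchmark points, they satisfy the present collider, flavor and LUX-ZEPLIN limits. A representative solution has $\mh\simeq7$ TeV, $m_0\simeq40$ TeV, $\tan\beta\simeq4.6$ and a spin-independent cross section of about $1.5\times10^{-47}\,{\rm cm}^2$.
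\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) ties the Higgs quartic coupling to the gauge couplings, improves gauge coupling unification and, with conserved $R$-parity, makes the lightest supersymmetric particle (LSP) a dark matter candidate \cite{primer}. The minimal supersymmetric Standard Model (MSSM) has, however, about a hundred soft breaking parameters. A useful principle of SUSY breaking must relate them and suppress flavor violation. It must also survive the measured Higgs mass, $m_h=125.20\pm0.11$ GeV \cite{pdg}, and the null results of sparticle and dark matter searches.

One such principle was proposed by Kobakhidze, Pesor and Volkas \cite{kpv,kpv2}, who treated the Grassmannian coordinates as random variables. Their stochastic supersymmetric model (SSM) has a single breaking parameter $\xi$. At an input scale $\Lambda$ it gives $\mh=|\xi|/2$, $A_0=2\xi^*$, $B_0=\xi^*$ and $m_0=0$. A neutralino LSP requires $\Lambda$ well above the unification scale $M_G\simeq2\times10^{16}$ GeV, and the Higgs mass was found to lie between 112 and 116 GeV \cite{kpvw}.

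Chakraborti, Chattopadhyay and Godbole \cite{ccg} obtained $m_h\simeq125$ GeV and the observed relic density with $\Lambda=M_G$. Their model, Mod-SSM, supplements the SSM with a scalar mass $m_0$ attributed to a second source of SUSY breaking. To our knowledge it is the only treatment of the observed Higgs mass in this framework. It leaves two difficulties. First, both the added mass and its flavor universality are assumptions, although universality was a main motivation for stochastic superspace. Second, its three benchmark points are no longer viable. The scattering cross sections of points A and C exceed the LUX-ZEPLIN (LZ) limit \cite{lz} by more than three orders of magnitude. Point B has $Br(B_s\to\mu^+\mu^-)=5.23\times10^{-9}$, against a measured $(3.34\pm0.27)\times10^{-9}$ \cite{pdg}.

In this work we remove both difficulties within stochastic superspace itself. The distribution used so far has been described as the most general Lorentz invariant one \cite{kpv2,kpvw}. Its derivation \cite{kpv,ccg} also uses
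\begin{equation}
\av{\tq\,\tb}=\av{\tq}\av{\tb}.
\label{wick}
\end{equation}
This is Wick factorization, and it does not follow from Lorentz invariance. Without it we find the following.
\begin{itemize}
\item[(i)] The average generates a universal scalar mass. The boundary conditions analyzed in Ref.~\cite{ccg} follow with no second source of SUSY breaking and no more parameters than were used there.
\item[(ii)] The renormalizable MSSM has one further coupling, which is redundant for a Gaussian distribution. Once it is included, the soft terms fill the slice $A_0=-4\mh$ of the constrained MSSM (CMSSM). The branch $A_0=+4\mh$ considered in Refs.~\cite{kpv,ccg} does not occur.
\item[(iii)] This slice contains solutions with the observed Higgs mass and relic density that pass the present limits. They lie at $\tan\beta\simeq4$--$6$, outside Mod-SSM.
\end{itemize}

The tools are standard. The distribution acts as a spurion \cite{gg}, as already noted in Ref.~\cite{kpv}. The further coupling is of Giudice--Masiero type \cite{gm}, and Dudas {\it et al.} \cite{dudas} used such a term to free $B_0$ in minimal supergravity. Higgsino dark matter near 1.1 TeV is known to be viable in the CMSSM \cite{eoss}. What is new is the derivation of all the soft terms from stochasticity, their classification, and viable solutions obeying the stochastic boundary conditions. Results (i) and (ii) are exact at tree level. Result (iii) rests on analytic one-loop formulae whose accuracy we discuss below. No spectrum generator or numerical scan is used.

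\section{Non-Gaussian Grassmannian coordinates and SUSY breaking}

Write $\theta^4=\tq\,\tb$ and $\av{f}=\int d^4\theta\,{\cal P}f$. As in Refs.~\cite{kpv,ccg}, we require ${\cal P}$ to be Hermitian, normalized and Lorentz invariant. Kinetic terms survive the average only if $\av{\theta^4}\neq0$. We show in the Appendix that the general solution is ${\cal P}=\Pt/D$, with
\begin{equation}
\Pt=1+\xi^*\tq+\xi\,\tb+D\,\theta^4=\exp\left(\xi^*\tq+\xi\,\tb-m_0^2\,\theta^4\right).
\label{P}
\end{equation}
Here $D=1/\av{\theta^4}$ is real and nonzero, $\xi=\av{\tq}/\av{\theta^4}$, and
\begin{equation}
m_0^2\equiv|\xi|^2-D=-\frac{\av{\tq\,\tb}-\av{\tq}\av{\tb}}{\av{\tq\,\tb}^2}.
\label{cumulant}
\end{equation}
The numerator is the fourth cumulant of the coordinates. It vanishes exactly when Eq.~(\ref{P}) is Gaussian, which is the case studied previously.

We keep the averaging prescription of Ref.~\cite{ccg},\footnote{Chiral terms are thus weighted by $\Pt$ at $\bar\theta=0$. Weighting them by the marginal distribution of $\theta$ is equivalent only in the Gaussian case, and would define a different model.}
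\begin{equation}
L=\int d^4\theta\;\Pt\left\{K+\left[\left(W+\tfrac14{\cal W}^{a\alpha}{\cal W}^a_\alpha\right)\delta^{(2)}(\bar\theta)+{\rm H.c.}\right]\right\}.
\label{L}
\end{equation}
As there, the use of $\Pt$ in place of ${\cal P}$ normalizes the kinetic terms canonically. Up to a linear field redefinition, the general renormalizable K\"ahler potential and superpotential of the $R$-parity conserving MSSM are
\begin{equation}
K=\sum_i\Phi_i^\dagger e^{2gV}\Phi_i+(c_HH_uH_d+{\rm H.c.}),\qquad W=\mu_WH_uH_d+W_{\rm Yukawa}.
\label{KW}
\end{equation}
We include no Fayet--Iliopoulos term. In ordinary superspace the $c_H$ term is a total derivative, but under the weight $\Pt$ it is not. Nor can a symmetry forbid it while allowing $\mu_W$. For $\xi\neq0$ a symmetry must leave $\tq$ invariant, and then $H_uH_d$ is allowed in $K$ whenever it is allowed in $W$.

The average, worked out in the Appendix, gives the MSSM with $\mu_0=\mu_W+c_H\xi$ and the following soft terms at the scale $\Lambda$, in the conventions of Ref.~\cite{primer}:
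\begin{itemize}
\item[a.] a universal gaugino mass $\mh=-\xi^*/2$;
\item[b.] a universal trilinear parameter $A_0=2\xi^*$;
\item[c.] a universal scalar mass squared $m_0^2$, given by Eq.~(\ref{cumulant});
\item[d.] a Higgs bilinear $B_0\mu_0=\xi^*\mu_0+c_Hm_0^2$.
\end{itemize}
The scalar masses are universal because the same weight multiplies every kinetic term.

The gaugino mass carries the same phase of $\xi$ as $A_0$, so their ratio does not depend on it. Setting $\mh=|\xi|/2$ while keeping either sign in $A_0$ therefore introduces a spurious branch.\footnote{A footnote in Ref.~\cite{kpv} observes that the phase of $\xi$ is unphysical in $R$-symmetric theories, but both signs are then analyzed. Refs.~\cite{kpv,ccg} discard $\xi>0$ on phenomenological grounds.} Rotating $\theta$ to make $\xi$ real and negative, we have
\begin{equation}
A_0=-4\mh,\qquad \mu_0=\mu_W-2c_H\mh,\qquad B_0\mu_0=-2\mh\,\mu_0+c_Hm_0^2.
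\label{bc}
\end{equation}
There are three cases.
\begin{itemize}
\item For a Gaussian distribution, $c_H$ only shifts $\mu_0$, and one recovers the SSM.
\item For a non-Gaussian distribution with $c_H=0$, one obtains the $\xi<0$ branch of Mod-SSM. The spectra computed in Ref.~\cite{ccg} are therefore spectra of a purely stochastic theory.
\item In general, take any CMSSM point with $A_0=-4\mh$ and $m_0^2\neq0,\,4\mh^2$. It is reproduced by
\begin{equation}
\xi=-2\mh,\quad D=4\mh^2-m_0^2,\quad c_H=\frac{(B_0+2\mh)\mu_0}{m_0^2},\quad \mu_W=\mu_0+2c_H\mh.
\label{inverse}
\end{equation}
The value $m_0^2=4\mh^2$ is reached in the limit $D\to0$.
\end{itemize}
Universality and $A_0=-4\mh$ are thus the only relations that stochastic superspace imposes at generic points. The only new CP phase is that of $\mu_W/(c_H\xi)$, and we take this ratio to be real.

We will need $m_0^2>|\xi|^2$, so both the cumulant and $\av{\theta^4}$ will be negative. The defining conditions allow this, since they include no positivity requirement. Indeed, for $f=1+t\theta^4$ with real $t$ one has $\av{f^\dagger f}=1+2t/D$. This takes both signs for every distribution (\ref{P}), including the Gaussian. If one nevertheless postulated positivity for functions of $\tq$ alone, one would get $m_0^2\le0$. We make no such postulate. The sign we use is the one familiar from supergravity, where a ghost-free hidden field $X=F\tq$ supplies the weight $e^{-X^\dagger X/3}=1-|F|^2\theta^4/3$ in Planck units.

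We set $\Lambda=M_G$ and impose radiative electroweak symmetry breaking (REWSB) at the scale $Q=\sqrt{m_Qm_U}$, where $m_{Q,U}$ are the stop soft masses. For $Q\gg M_Z$ the conditions are
\begin{equation}
m_{H_u}^2+\mu^2=(m_{H_d}^2+\mu^2)\cot^2\beta,\qquad B\mu=(m_{H_d}^2+\mu^2)\cot\beta,
\label{ewsb}
\end{equation}
and $m_A^2=(m_{H_d}^2+\mu^2)/\sin^2\beta$.

\section{Results}

We construct solutions with $Q=30$ TeV and abbreviate $M\equiv\mh$. For $m_t=172.4(7)$ GeV, $\alpha_s(M_Z)=0.1179(10)$ and $m_h=125.10(14)$ GeV, Ref.~\cite{hz} gives the Standard Model (SM) couplings at 100 TeV as
\[
g_3=0.8711,\quad g=0.6164,\quad g'=0.3722,\quad y=0.7115,\quad \lambda=0.0499(24).
\]
Here $y$ is the top Yukawa coupling and the quartic term is $\lambda|H|^4$. Two-loop SM running over the short interval down to $Q$ gives
\begin{equation}
g_3^2=0.827,\quad g^2=0.387,\quad g'^2=0.1365,\quad y^2=0.549,\quad \lambda_{\rm SM}=0.0595(21).
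\label{inputs}
\end{equation}

Above $Q$ we use the one-loop MSSM equations with $y_t=y/\sin\beta$. The other Yukawa couplings are negligible for $\tan\beta\le6$. The solution, derived in the Appendix, depends on $\tan\beta$ through $\rho=0.5367/\sin^2\beta$:
\begin{align}
(M_1,M_2,M_3)&=(0.482,\ 0.867,\ 1.856)\,M,\nonumber\\
m_{H_d}^2&=m_0^2+0.409M^2,\qquad m_{H_u}^2=m_{H_d}^2-\Delta/2,\nonumber\\
m_Q^2&=m_0^2+2.549M^2-\Delta/6,\qquad m_U^2=m_0^2+2.234M^2-\Delta/3,\nonumber\\
\Delta&=3\rho\,m_0^2+\left[2.964\rho+26.18\rho(1-\rho)\right]M^2,\label{rg}\\
A_t&=(5.116\rho-5.989)M,\qquad B=B_0+(2.558\rho-0.447)M,\nonumber\\
\mu&=1.281\,(1-\rho)^{1/4}\mu_0.\nonumber
\end{align}
The first REWSB condition becomes
\begin{equation}
\left(1-\tfrac32\rho-\cot^2\beta\right)m_0^2=\left[1.482\rho+13.09\rho(1-\rho)\right]M^2-(1-\cot^2\beta)\left(0.409M^2+\mu^2\right).
\label{ratio}
\end{equation}
For given $\tan\beta$ and $\mu$, this equation and $m_Qm_U=Q^2$ determine $M$ and $m_0$. The second REWSB condition then gives $B_0$, and Eq.~(\ref{inverse}) gives the parameters of the stochastic theory.

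At these masses the logarithms of $Q/m_t$ in $m_h$ must be resummed, so we match onto the SM. From Eqs.~(8)--(13) of Ref.~\cite{bgss}, whose quartic coupling is twice ours,
\begin{equation}
\lambda(Q)=\frac{g^2+g'^2}{8}\,c_{2\beta}^2+\frac{\delta_t+\delta_\chi+\delta_r}{32\pi^2},
\label{match}
\end{equation}
where $c_{2\beta}=\cos2\beta$, $\widetilde X=(A_t-\mu\cot\beta)^2/Q^2$, and
\begin{align}
\delta_t&=6y^4\widetilde X\left(1-\widetilde X/12\right)+\tfrac14y^2(g^2+g'^2)\,\widetilde X\,c_{2\beta}(3-c_{2\beta}),\nonumber\\
\delta_\chi&=\tilde\beta\ln\frac{M_2}{Q}-\frac{c_{2\beta}^2}{3}\left[2g^4\ln\frac{M_2}{Q}+(g^4+g'^4)\ln\frac{|\mu|}{Q}\right],\nonumber\\
\tilde\beta&=\tfrac12(g^2+g'^2)(3g^2+g'^2)c_{2\beta}^2-5g^4-2g^2g'^2-g'^4+2g^4\sin^22\beta,\nonumber\\
\delta_r&=-\tfrac14g'^4-\tfrac12g^2g'^2-\left(\tfrac34-\tfrac16c_{2\beta}^2\right)g^4.
\end{align}
These terms describe stop mixing, the leading gaugino and higgsino logarithms, and the change of renormalization scheme. We have set the stop loop functions to unity, as $m_Q/m_U\simeq1.3$, and dropped the remaining electroweak terms, which contain no large logarithm.

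A shift of $\lambda(m_t)$ grows on running to $Q$ by the factor
\[
\exp\int_{m_t}^{Q}\frac{48\lambda+12y^2-9g^2-3g'^2}{16\pi^2}\,d\ln Q'\simeq1.32.
\]
Since $d\lambda(m_t)/dm_h\simeq2\lambda(m_t)/m_h=2.02\times10^{-3}\,{\rm GeV}^{-1}$, we obtain
\begin{equation}
m_h\simeq\left[125.1+\frac{\lambda(Q)-0.0595}{0.0027}\right]{\rm GeV}.
\label{mh}
\end{equation}
The error in Eq.~(\ref{inputs}) corresponds to 0.8 GeV. An omitted term of size $g^4$ in the numerator of Eq.~(\ref{match}) corresponds to 0.2 GeV. Allowing 0.5 GeV for all omitted matching terms, we estimate a total uncertainty of 1 GeV, compared with the 3 GeV window of Ref.~\cite{ccg}.

For dark matter we use three results collected in Ref.~\cite{martin}. First, a higgsino LSP has the observed thermal density $\Omega h^2=0.12$ at a mass near 1.1 TeV, with weak dependence on the other parameters. Second, the LZ limit at large mass is
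\begin{equation}
\sigma^{SI}<3\times10^{-47}\,{\rm cm}^2\times\frac{m_\chi}{1\,{\rm TeV}}.
\label{lz}
\end{equation}
Third, for $\mu<0$ and $M_{1,2}-|\mu|\gg M_Z$, the coupling $-\frac12g_\chi h\bar\chi\chi$ has magnitude
\begin{equation}
g_\chi=\frac{M_Z^2}{v}\,(1-\sin2\beta)\left[\frac{\cos^2\theta_W}{M_2-|\mu|}+\frac{\sin^2\theta_W}{M_1-|\mu|}\right],
\label{gchi}
\end{equation}
with $v=246$ GeV. Tree-level Higgs exchange, with nucleon scalar form factor $f_N=0.30$, then gives
\begin{equation}
\sigma^{SI}=\frac{g_\chi^2f_N^2m_N^4}{\pi v^2m_h^4}=5.8\times10^{-43}\,g_\chi^2\ {\rm cm}^2.
\label{sigma}
\end{equation}

\subsection{Analysis with $\mu_W=0$: Overabundant LSP}

For $\mu_W=0$ every mass parameter in the Lagrangian, including $\mu$, comes from the distribution. This version has as many parameters as Mod-SSM and no new CP phase. Equation~(\ref{bc}) gives $B_0=-2M-m_0^2/(2M)$. By Eq.~(\ref{rg}), $B$ remains negative at $Q$, so Eq.~(\ref{ewsb}) requires $\mu<0$ and
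\begin{equation}
|\mu|\tan\beta=2M\,\frac{m_0^2+0.409M^2+\mu^2}{m_0^2+(4.894-5.116\rho)M^2}.
\end{equation}
Solving this together with Eq.~(\ref{ratio}) at $\tan\beta=4.6$, we find
\begin{equation}
M=7.1\ {\rm TeV},\quad m_0=39.9\ {\rm TeV},\quad c_H=0.20,\quad \mu=-2.9\ {\rm TeV},\quad m_h=125.1\ {\rm GeV}.
\end{equation}
The observed Higgs mass can therefore be obtained with no mass input other than ${\cal P}$. The LSP is a higgsino, but its thermal density is too large by a factor of roughly $(2.9/1.1)^2\simeq7$. This solution would need a nonstandard cosmology, and we do not count it as accounting for dark matter.

\subsection{Analysis with $\mu_W\neq0$: LSP with the observed abundance}

With both couplings in Eq.~(\ref{KW}) present, we can choose $\mu=-1.1$ TeV to obtain the observed relic density. The few percent difference between the running and pole higgsino masses can be absorbed in $\mu_W$. Table~\ref{tab} lists three solutions.

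We spell out the point P2. At $\tan\beta=4.6$ one has $\rho=0.562$, and Eq.~(\ref{ratio}) reads
\[
0.1097\,m_0^2=3.665M^2-0.953\mu^2.
\]
For $M=6.92$ TeV this gives $m_0^2=33.2M^2$. Then $\Delta=64.1M^2$, $m_Q^2=25.1M^2$ and $m_U^2=14.1M^2$, so that $\sqrt{m_Qm_U}=4.33M=30$ TeV as required. The second REWSB condition gives $B\mu=7.31M^2$, or $B_0=-47M$. This is far from the Mod-SSM value $B_0=-2M$, yet by Eq.~(\ref{inverse}) it needs only $c_H=0.21$. Finally, Eq.~(\ref{match}) gives $\lambda(Q)=0.0542+0.0056$, and Eq.~(\ref{gchi}) gives $g_\chi=5.1\times10^{-3}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Parameter & P1 & P2 & P3\\
\hline\hline
$\xi$ & $-12.1$ & $-13.8$ & $-15.8$\\
$D/\xi^2$ & $-10.1$ & $-7.3$ & $-5.3$\\
$c_H$ & 0.239 & 0.207 & 0.156\\
$\mu_W$ & 1.83 & 1.81 & 1.41\\
\hline
$\tan\beta$ & 4.0 & 4.6 & 6.0\\
$\rho$ & 0.570 & 0.562 & 0.552\\
$\mh,\ m_0$ & 6.04, 40.2 & 6.92, 39.9 & 7.89, 39.5\\
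$\mu$ & $-1.1$ & $-1.1$ & $-1.1$\\
$M_1,\ M_2,\ M_3$ & 2.91, 5.23, 11.2 & 3.34, 6.00, 12.8 & 3.80, 6.83, 14.6\\
$m_Q,\ m_U$ & 34.6, 26.0 & 34.7, 26.0 & 34.7, 25.9\\
$m_A$ & 41.6 & 41.1 & 40.4\\
$\widetilde X$ & 0.371 & 0.505 & 0.683\\
$\delta_t,\ \delta_\chi,\ \delta_r$ & 0.56, 1.23, $-0.12$ & 0.75, 1.16, $-0.12$ & 0.98, 1.09, $-0.12$\\
$\lambda(Q)$ & 0.0562 & 0.0598 & 0.0647\\
\hline
$m_h$ (GeV) & 123.9 & 125.2 & 127.0\\
$\sigma^{SI}$ ($10^{-47}\,{\rm cm}^2$) & 1.8 & 1.5 & 1.5\\
\hline
\end{tabular}
\caption{Solutions with $\Lambda=M_G$ and $Q=30$ TeV. Masses other than $m_h$ are running masses in TeV. The first four rows define the stochastic theory. The LZ limit is $3.3\times10^{-47}\,{\rm cm}^2$.}
\label{tab}
\end{table}

The three points lie on one continuous curve, along which $m_h$ runs from 123.9 to 127.0 GeV. A correction to Eq.~(\ref{mh}) within its 1 GeV uncertainty therefore only moves the solution along this curve. The cross section stays below the LZ limit, helped by the factor $(1-\sin2\beta)^2$, which is 0.34 at P2.

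The step most sensitive to higher orders is the cancellation on the left of Eq.~(\ref{ratio}). The error in $m_t$ shifts $\rho$ by about 0.006, and two-loop running and threshold corrections are expected to shift it at the percent level. To test the sensitivity we vary $\rho$ by $\pm0.02$ at P2. Then $M$ ranges from 6.0 to 7.7 TeV, $m_h$ changes by at most 0.2 GeV, and $\sigma^{SI}$ ranges from $2.3$ to $1.2\times10^{-47}\,{\rm cm}^2$. The solution remains allowed. This variation is an estimate of the neglected terms and not a bound on them.

The other constraints are as follows.
\begin{itemize}
\item {\it Colliders.} The gluino is heavier than 11 TeV and all sfermions are heavier than 25 TeV. Searches for nearly pure higgsinos reach only about 200 GeV \cite{martin}.
\item {\it Flavor.} The soft terms are universal and real. New contributions to $b\to s\gamma$, $B_s\to\mu^+\mu^-$ and $B\to\tau\nu$ are suppressed by $m_t^2/Q^2\simeq3\times10^{-5}$ or more, with no large $\tan\beta$ to compensate. These rates take their SM values.
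\item {\it Vacuum.} The usual condition against charge and color breaking \cite{ccb}, $A_t^2<3(m_Q^2+m_U^2+m_{H_u}^2+\mu^2)$, holds by a factor of at least nine at both $Q$ and $M_G$. Also $|B_0\mu_0|<m_0^2/4$, so the Higgs flat direction is stable at $M_G$.
\item {\it Other dark matter searches.} The H.E.S.S. line search \cite{hess} has become sensitive to the thermal higgsino, but does not exclude it given the uncertain halo profile \cite{fr}. The neutral higgsinos are split by more than 1 GeV. Bounds based on inelastic scattering therefore do not apply, and these solutions do not explain the high-energy recoil event reported by LZ \cite{lz26}.
\end{itemize}

The tabulated cross sections are about three times the discovery neutrino fog, $5.5\times10^{-48}\,{\rm cm}^2$ at this mass \cite{martin}, so direct detection can test these points. They are not a prediction of the whole model, because $Q=30$ TeV was a choice and heavier gauginos reduce Eq.~(\ref{gchi}).

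\section{Conclusion}

The absence of scalar masses in stochastic superspace is a property of the Gaussian distribution. For the general Lorentz invariant distribution, the fourth cumulant generates a universal $m_0^2$. Mod-SSM then follows without a second source of SUSY breaking. The same cumulant allows the K\"ahler bilinear to change $B_0$, which leaves universality and $A_0=-4\mh$ as the predictions of the framework.

At one-loop accuracy these boundary conditions, imposed at $M_G$, admit a 125 GeV Higgs boson and thermal higgsino dark matter within the present limits. The solutions use one more coupling than Mod-SSM and a distribution far from Gaussian. As in any model with scalars near 40 TeV, the electroweak scale is finely tuned. A two-loop spectrum calculation would locate the solutions more precisely, and the dynamical origin of the distribution remains open.

\section{Appendix}

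\noindent{\bf The distribution:}\\
Lorentz invariance removes the spinor and vector coefficients of ${\cal P}$. Hermiticity and $\int d^4\theta\,{\cal P}=1$ leave
\begin{equation}
{\cal P}=p+q^*\tq+q\,\tb+\theta^4,
\end{equation}
with $p$ real and $q$ complex. The moments are $\av{\tq}=q$, $\av{\tb}=q^*$ and $\av{\theta^4}=p$. None of the conditions relates $p$ to $q$, whereas Eq.~(\ref{wick}) would set $p=|q|^2$. The kinetic terms are multiplied by $p$, so $p\neq0$. Dividing by $p$ gives Eq.~(\ref{P}) with $\xi=q/p$ and $D=1/p$. Then $|\xi|^2-D=(|q|^2-p)/p^2$, which is Eq.~(\ref{cumulant}).

\medskip\noindent{\bf Kinetic terms:}\\
In Wess--Zumino gauge every term of $V$ contains both $\theta$ and $\bar\theta$. The $1$, $\tq$ and $\tb$ components of $\Phi^\dagger e^{2gV}\Phi$ are therefore $|\phi|^2$, $\phi^*F$ and $F^*\phi$. Hence
\begin{equation}
\int d^4\theta\,\Pt\,\Phi^\dagger e^{2gV}\Phi=\left[\Phi^\dagger e^{2gV}\Phi\right]_D+\xi\phi^*F+\xi^*F^*\phi+D|\phi|^2.
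\end{equation}
Define $F'=F+\xi^*\phi$. The last three terms combine with the term $|F|^2$ in the first to give
\begin{equation}
|F'|^2-\left(|\xi|^2-D\right)|\phi|^2=|F'|^2-m_0^2|\phi|^2.
\label{kin}
\end{equation}

\medskip\noindent{\bf Holomorphic terms:}\\
Let $G(\Phi)$ be the holomorphic part of $K$. Up to a total derivative, $\int d^4\theta\,\Pt\,G=\int d^2\theta\,(\xi+D\,\tq)G$. With $\widehat W=W+\xi G$, the holomorphic terms in Eq.~(\ref{L}) add up to
\begin{align}
\int d^2\theta\left[(1+\xi^*\tq)W+(\xi+D\,\tq)G\right]
&=\widehat W_iF_i-\tfrac12\widehat W_{ij}\psi_i\psi_j+\xi^*\widehat W-m_0^2G\nonumber\\
&=\widehat W_iF'_i-\tfrac12\widehat W_{ij}\psi_i\psi_j-\xi^*\left(\phi_i\widehat W_i-\widehat W\right)-m_0^2G,
\end{align}
where subscripts on $\widehat W$ denote derivatives. Together with Eq.~(\ref{kin}), this is the supersymmetric Lagrangian with superpotential $\widehat W$ and auxiliary fields $F'_i$, plus
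\begin{equation}
-L_{\rm soft}=m_0^2\sum_i|\phi_i|^2+\left[\xi^*\left(\phi_i\widehat W_i-\widehat W\right)+m_0^2\,G+{\rm H.c.}\right].
\end{equation}
The combination $\phi_i\widehat W_i-\widehat W$ multiplies a monomial of degree $n$ by $n-1$. Taking $G=c_HH_uH_d$ gives $\mu_0$ and items b--d of Section 2.

\medskip\noindent{\bf Gaugino mass and its sign:}\\
In the convention of Ref.~\cite{primer} the gaugino--matter couplings are real and ${\cal W}_\alpha=\lambda_\alpha+\dots$, where $\lambda_\alpha$ is the gaugino. The gauge term of Eq.~(\ref{L}) then adds $\frac14\xi^*\lambda^\alpha\lambda_\alpha+{\rm H.c.}$ to $L$. Comparison with $-\frac12\mh\lambda^\alpha\lambda_\alpha$ gives item a.

The sign can be checked without choosing a phase for the gaugino. In the presence of the weight, $1/g_3^2$ is replaced by $(1+\frac12\xi^*\tq+\frac12\xi\,\tb)/g_3^2$. Up to a constant, $A_t$ is the $\tq$ component of $\ln(Z_QZ_UZ_{H_u})$, where the $Z_i$ are wave function factors. Since $16\pi^2\,d\ln(Z_QZ_UZ_{H_u})/d\ln Q\supset\frac{32}{3}g_3^2$, we get
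\[
16\pi^2\frac{dA_t}{d\ln Q}\supset\frac{32}{3}\,g_3^2\left(-\frac{\xi^*}{2}\right).
\]
The standard equation has $\frac{32}{3}g_3^2M_3$ on the right, which confirms $\mh=-\xi^*/2$.

\medskip\noindent{\bf Evolution to the scale $Q$:}\\
The one-loop solution for general universal soft terms is known \cite{ilm}. We obtain the case we need by continuing the couplings into superspace \cite{continuation}. Let $s=\ln(M_G/Q')$, which equals $T=27.23$ at $Q'=Q$. Define $x_a=8\pi^2/g_a^2$, with $g_1^2=\frac53g'^2$ and $g_2=g$, and $Y=6y_t^2/8\pi^2$. The supersymmetric equations are
\begin{equation}
\frac{dx_a}{ds}=b_a,\qquad \frac{dY}{ds}=Y\Big(\sum_a\frac{c_a}{x_a}-Y\Big),\qquad \frac{d\ln Z_i}{ds}=\frac{n_i}{6}Y-\sum_a\frac{2C_a^i}{x_a}.
\end{equation}
Here $b_a=(\frac{33}{5},1,-3)$ and $c_a=(\frac{13}{15},3,\frac{16}{3})$. The $C_a^i$ are quadratic Casimirs, and $n_i=3,2,1,0$ for $H_u$, the singlet stop, the doublet stop and $H_d$. The solutions are
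\begin{equation}
Y=\frac{Y_0E}{1+Y_0{\cal F}},\qquad Z_i=Z_i(0)\,(1+Y_0{\cal F})^{n_i/6}\prod_a\left(1+\frac{b_as}{x_a(0)}\right)^{-2C_a^i/b_a},
\end{equation}
where $E(s)=\prod_a[1+b_as/x_a(0)]^{c_a/b_a}$ and ${\cal F}(s)=\int_0^sE\,ds'$.

For $\xi=-2M$, the weight in Eq.~(\ref{L}) amounts to the replacements
\[
Z_i(0)\to\Pt,\qquad Y_0\to Y_0\,\frac{|1+\xi\tq|^2}{\Pt^3},\qquad x_a(0)\to\omega\,x_a(0),\qquad \omega=1-M(\tq+\tb).
\]
Under them ${\cal F}(T)\to\omega{\cal F}(T/\omega)$. The soft terms are the components
\[
m_i^2=-[\ln Z_i]_{\theta^4},\qquad A_t=[\ln Z_QZ_UZ_{H_u}]_{\tq}-\xi,\qquad B-B_0=[\ln(Z_{H_u}Z_{H_d}/\Pt^2)]_{\tq}.
\]
A function $f(\omega)$ has $\tq$ component $-Mf'(1)$ and $\theta^4$ component $M^2f''(1)$. With $x_a$ now evaluated at $Q$, define
\[
z_a=1-\frac{b_aT}{x_a},\quad I=\frac{{\cal F}(T)}{E(T)},\quad \nu=\frac TI,\quad \Gamma=T\sum_a\frac{c_a}{x_a},\quad \Gamma_H=T\left(\frac{3}{x_2}+\frac{3}{5x_1}\right),
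\]
and $\rho=Y_0{\cal F}/(1+Y_0{\cal F})=Y(T)\,I$. The $\tq$ and $\theta^4$ components of $\ln(Y_0{\cal F})$ are then
\begin{equation}
a=(\nu+3)M,\qquad w=3m_0^2+\left[\nu\Gamma-(\nu-1)^2\right]M^2.
\end{equation}
Those of $\ln(1+Y_0{\cal F})$ are $\rho a$ and $\Delta=\rho w+\rho(1-\rho)a^2$. It follows that
\begin{align}
m_i^2&=m_0^2+M^2\sum_a\frac{2C_a^i}{b_a}\left(1-z_a^2\right)-\frac{n_i}{6}\Delta,\nonumber\\
A_t&=-(4+\Gamma)M+\rho a,\qquad B=B_0-\Gamma_HM+\tfrac12\rho a.
\label{general}
\end{align}
In addition, $M_a=z_aM$ and $\mu=\mu_0(1-\rho)^{1/4}z_2^{-3/2}z_1^{-1/22}$.

Equation~(\ref{inputs}) gives $x_a=(347.1,\,204.0,\,95.47)$. Hence $z_a=(0.4822,\,0.8666,\,1.8555)$, $\Gamma=1.989$ and $\Gamma_H=0.447$. The remaining integral is
\[
I=\int_0^Tdu\,\prod_a\left(1-\frac{b_au}{x_a}\right)^{c_a/b_a}.
\]
Its integrand takes the values $1$, $0.6284$, $0.4150$, $0.2830$, $0.1970$ at $u/T=0,\frac14,\frac12,\frac34,1$, and the five-point Newton--Cotes rule gives $I=12.86$. Thus $\nu=2.116$ and $\rho=0.5367/\sin^2\beta$. Substitution in Eq.~(\ref{general}) yields Eq.~(\ref{rg}).

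\begin{thebibliography}{99}
\bibitem{primer} S.~P.~Martin, {\it A supersymmetry primer}, hep-ph/9709356.
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys.\ Rev.\ D {\bf 110}, 030001 (2024).
\bibitem{kpv} A.~Kobakhidze, N.~Pesor and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 79}, 075022 (2009), arXiv:0809.2426.
\bibitem{kpv2} A.~Kobakhidze, N.~Pesor and R.~R.~Volkas, Phys.\ Rev.\ D {\bf 81}, 095019 (2010), arXiv:1003.4782.
\bibitem{kpvw} A.~Kobakhidze, N.~Pesor, R.~R.~Volkas and M.~J.~White, arXiv:1201.1624.
\bibitem{ccg} M.~Chakraborti, U.~Chattopadhyay and R.~M.~Godbole, arXiv:1211.1549.
\bibitem{lz} LZ Collaboration, arXiv:2410.17036.
\bibitem{gg} L.~Girardello and M.~T.~Grisaru, Nucl.\ Phys.\ B {\bf 194}, 65 (1982).
\bibitem{gm} G.~F.~Giudice and A.~Masiero, Phys.\ Lett.\ B {\bf 206}, 480 (1988).
\bibitem{dudas} E.~Dudas, Y.~Mambrini, A.~Mustafayev and K.~A.~Olive, arXiv:1205.5988.
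\bibitem{eoss} J.~Ellis, K.~A.~Olive, V.~C.~Spanos and I.~D.~Stamou, arXiv:2210.16337; see also A.~Delgado and M.~Quir\'os, arXiv:2008.00954.
\bibitem{hz} G.-y.~Huang and S.~Zhou, arXiv:2009.04851, Tables 2, 5 and 6.
\bibitem{bgss} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, arXiv:1407.4081.
\bibitem{martin} S.~P.~Martin, arXiv:2412.08958, Section I and Eqs.~(2.7), (2.10), (2.11) and (5.1).
\bibitem{ccb} J.~M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl.\ Phys.\ B {\bf 222}, 11 (1983).
\bibitem{hess} H.E.S.S. Collaboration, arXiv:2608.07234.
\bibitem{fr} J.~Fan and M.~Reece, arXiv:2609.01504.
\bibitem{lz26} LZ Collaboration, arXiv:2609.02823.
\bibitem{ilm} L.~E.~Ib\'a\~nez, C.~L\'opez and C.~Mu\~noz, Nucl.\ Phys.\ B {\bf 256}, 218 (1985).
\bibitem{continuation} G.~F.~Giudice and R.~Rattazzi, hep-ph/9706540; N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi, hep-ph/9803290; D.~I.~Kazakov, hep-ph/9812513.
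\end{thebibliography}

\end{document}
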